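\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\operatorname{B}}
\newcommand{\cb}{\mathrm{cb}}
\newcommand{\ip}[2]{\langle #1 \,|\, #2\rangle}
\newcommand{\rk}[2]{|#1\rangle\langle #2|}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[$q$-Araki-Woods algebras]
{A direct proof of the complete metric approximation property for $q$-Araki-Woods algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
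Using right creation operators, we write down a normal completely bounded map that sends each normally ordered monomial on the $q$-Fock space to the corresponding rank one operator. This gives a closed formula for the projection of a $q$-Araki-Woods algebra onto the Wick words of a fixed length. A short proof follows of the theorem of Avsec, Brannan and Wasilewski that all these algebras have the $w^{\ast}$-complete metric approximation property. It uses no ultraproducts, no Khintchine inequality and no reduction to the tracial case.
\end{abstract}
\maketitle

\section{Introduction}

A non-injective von Neumann algebra cannot be approximated by normal completely positive maps of finite rank, but it can often be approximated by completely contractive ones. This is the \textbf{$w^{\ast}$-complete metric approximation property} ($w^{\ast}$-CMAP). It goes back to the work of Haagerup \cite{Haa79} on free groups and of Cowling and Haagerup \cite{CH89} on rank one Lie groups, and it became a basic input to rigidity theory with the theorem of Ozawa and Popa \cite{OP10} on strong solidity of the free group factors. In type III, Houdayer and Ricard \cite{HR11} established it for the free Araki-Woods factors of Shlyakhtenko \cite{Shl97}.

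The $q$-Araki-Woods algebras $\Gamma_q(\HH)$ of Hiai \cite{Hia03} generalise both these factors and the tracial $q$-Gaussian algebras of Bo\.zejko and Speicher \cite{BS91,BKS97}. Their $w^{\ast}$-CMAP was proved by Avsec, Brannan and Wasilewski \cite{ABW18}. That result was later extended to mixed deformations \cite{BMM24}, and Isono \cite{Iso26} has recently applied the Ozawa--Popa method to show that all $q$-Araki-Woods factors are stably strongly solid.

The difficulty in proving the $w^{\ast}$-CMAP is to bound the cb norm of the projection $P_n$ onto Wick words of length $n$ by a polynomial in $n$. The shortest route previously available, as far as we know, has two stages. The first is the bound for $q$-Gaussian algebras, due to Avsec \cite{Avs11} and much simplified by Wasilewski \cite{Was21}. There one describes the range of $P_n$ by Nou's Khintchine inequality \cite{Nou04}, uses the trace to dualise to a map from Haagerup tensor products into $L^1$, and inverts the formula for a product of two Wick words. The second stage, carried out in \cite{ABW18}, transfers the bound to the non-tracial case. It requires an embedding of $\Gamma_q(\HH)$ into a Raynaud ultraproduct and an asymptotic computation of the images of all Wick words.

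In this paper both stages are replaced by two formulas on the $q$-Fock space $\F$. Let $L_k,R_k\colon \F\otimes\F\to\F$ concatenate two tensors after projecting the left, respectively the right, one onto degree $k$, and let $\rho$ reverse tensors. We show that
\[
P_n(x)=\sum_{k+l=n}L_k\bigl(\Psi(x)\otimes 1\bigr)L_l^{\ast},
\qquad\text{where}\qquad
\Psi(x)=\sum_{j\geqslant0}(-1)^jq^{\binom j2}R_j(x\otimes\rho)R_j^{\ast}.
\]
Since the $L_k$ and $R_k$ are uniformly bounded, a linear bound for $\|P_n\|_{\cb}$ can be read off. The formula holds because $\Psi$ commutes with multiplication by creation operators on the left and by annihilation operators on the right, so that only $\Psi(1)$ has to be computed. The maps are defined on all of $\B(\F)$, and neither a trace nor the modular group plays any part in them. We obtain a new proof of the main theorem of \cite{ABW18}, with no restriction on $q\in(-1,1)$, on the orthogonal group or on the dimension.

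\begin{thm}\label{Th:CMAP}
Every $q$-Araki-Woods algebra $\Gamma_q(\HH)$ has the $w^{\ast}$-complete metric approximation property.
\end{thm}

Several of the ingredients have earlier sources. The cancellation that computes $\Psi(1)$, with the same coefficients, is the mirror image of the one that ends the combinatorial argument of \cite{Was21}, which is the closest earlier work. The linear order of growth of $\|P_n\|_{\cb}$ also follows from \cite{Was21} combined with \cite{ABW18}. In algebra the same cancellation is the antipode identity of a braided tensor algebra, which underlies the extremal projectors of $q$-boson algebras \cite{Nak02,Mas08}. For $q=0$ the map $\Psi$ is the identity minus a shift of the kind used for radial multipliers on trees and free products \cite{HSS10,HM12}. Maps of the form $y\mapsto L_k(y\otimes1)L_l^\ast$ appear in \cite{Nou04,Was17}, and the passage from $P_n$ to the approximation property is Haagerup's \cite{Haa79}, in the form used in \cite{HR11,ABW18}. What is new here is the bimodule map $\Psi$ for $q\neq0$ and the resulting formula for $P_n$.

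The paper is arranged as follows. Section \ref{prelim} collects standard material. Section \ref{symbol} constructs $\Psi$ and Section \ref{proj} deduces the formula for $P_n$; these two short sections contain the whole new argument. Theorem \ref{Th:CMAP} is proved in Section \ref{proofs}. About $q$-Fock spaces we quote only the positivity of the inner product, first quantisation, the separating property of the vacuum and the Wick formula. Three further known facts (Lemma \ref{Lem:concat}, Proposition \ref{Prop:second} and Lemma \ref{Lem:finiterank}) are needed in the earlier proofs as well, and we include their short proofs.

\section{Preliminaries}\label{prelim}

\subsection{Some notation}
Inner products are linear in the second variable, and $\rk{\xi}{\eta}$ is the operator $\zeta\mapsto\ip{\eta}{\zeta}\xi$. We fix $q\in(-1,1)$, agree that $0^0=1$, and put
\[
C_q=\prod_{j\geqslant1}(1-|q|^j)^{-1},\qquad D_q=\sum_{j\geqslant0}|q|^{\binom j2}.
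\]
Elementary tensors of vectors in a Hilbert space $\HH$ are written as \textbf{words} $e=e_1\cdots e_n$, and $\Omega$ is the empty word. A \textbf{finite tensor} is a linear combination of words, and juxtaposition of finite tensors means concatenation. For $S\subset[n]=\{1,\dots,n\}$, we let $e_S$ be the subword of $e$ with positions in $S$, and set
\[
S^c=[n]\setminus S,\qquad c(S)=\#\{(s,t)\in S\times S^c: s<t\}.
\]

\subsection{Completely bounded maps}
The cb norm of a linear map $\Phi$ between $C^\ast$-algebras is $\|\Phi\|_{\cb}=\sup_d\|\mathrm{id}_{M_d}\otimes\Phi\|$. We call $\Phi$ normal if it is $w^\ast$-continuous. If $X,Y\colon\F\otimes\F\to\F$ are bounded Hilbert space operators and $u\in\B(\F)$ is unitary, then
\begin{equation}\label{Eq:cb}
x\mapsto X(x\otimes u)Y^{\ast}\quad\text{is normal on $\B(\F)$, with cb norm at most }\|X\|\|Y\|.
\end{equation}
We also use that a norm limit of normal maps is normal.

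\begin{defn}
A von Neumann algebra $\mathsf M$ has the \textbf{$w^\ast$-CMAP} if its identity map is the pointwise $w^\ast$-limit of a net of normal finite rank maps $\mathsf M\to\mathsf M$ of cb norm at most $1$. The \textbf{CMAP} of a $C^\ast$-algebra is defined in the same way, with norm convergence and without normality.
\end{defn}

\subsection{The \texorpdfstring{$q$}{q}-Fock space}
Let $\HH$ be a complex Hilbert space. Declare words of different lengths to be orthogonal, and put
\begin{equation}\label{Eq:inner}
\ip{f_1\cdots f_n}{e_1\cdots e_n}_q=\sum_{\sigma\in\mathfrak S_n}q^{\operatorname{inv}(\sigma)}\prod_{r=1}^n\ip{f_r}{e_{\sigma(r)}},
\end{equation}
where $\operatorname{inv}$ counts inversions. This form is positive definite on finite tensors \cite{BS91}. The completion is the \textbf{$q$-Fock space} $\F=\F_q(\HH)=\bigoplus_{n\geqslant0}\HH_q^{\otimes n}$, and $E_n$ denotes the projection onto $\HH_q^{\otimes n}$. The reversal $\rho(e_1\cdots e_n)=e_n\cdots e_1$ is unitary on $\F$, because conjugating $\sigma$ by $r\mapsto n+1-r$ preserves $\operatorname{inv}(\sigma)$. A contraction $T\colon\HH\to\K$, applied letter by letter, defines a contraction $\F_q(T)\colon\F_q(\HH)\to\F_q(\K)$, its \textbf{first quantisation} \cite[Lemma 1.4]{BKS97}. This operation respects products and adjoints.

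\begin{lem}[Bo\.zejko \cite{Boz99}]\label{Lem:concat}
Concatenation extends to an operator $m_{k,l}\colon\HH_q^{\otimes k}\otimes\HH_q^{\otimes l}\to\HH_q^{\otimes(k+l)}$ with $\|m_{k,l}\|^2\leqslant C_q$. For a word $e$ of length $k+l$,
\begin{equation}\label{Eq:adjoint}
m_{k,l}^{\ast}e=\sum_{S\subset[k+l],\ |S|=l}q^{c(S)}\,e_{S^c}\otimes e_S .
\end{equation}
\end{lem}

\begin{proof}
Let $f,g$ be words of lengths $k,l$. Group the permutations in \eqref{Eq:inner} according to $S=\sigma(\{k+1,\dots,k+l\})$. There are $c(S)$ inversions between the first $k$ and the last $l$ positions, so
\[
\ip{fg}{e}_q=\sum_{|S|=l}q^{c(S)}\ip{f}{e_{S^c}}_q\ip{g}{e_S}_q .
\]
This gives \eqref{Eq:adjoint} whenever $m_{k,l}$ is bounded. To estimate the norm on finite tensors we may assume $\dim\HH<\infty$. Then $\|m_{k,l}\|^2$ is an eigenvalue of $m_{k,l}m_{k,l}^\ast$. By \eqref{Eq:adjoint}, this operator is a linear combination, with coefficients $q^{c(S)}$, of permutations of the letters. These are unitary for the undeformed inner product, so every eigenvalue is at most $\sum_{|S|=l}|q|^{c(S)}$. The numbers $\#\{t\in S^c:t>s\}$, $s\in S$, form an integer partition of $c(S)$ that determines $S$. The sum is therefore bounded by the generating function $C_q$ of all integer partitions.
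\end{proof}

Define $L_k,R_k\colon\F\otimes\F\to\F$ on finite tensors by
\[
L_k(\xi\otimes\eta)=(E_k\xi)\,\eta,\qquad R_k(\xi\otimes\eta)=\xi\,(E_k\eta).
\]
On their supports these are the direct sums $\bigoplus_lm_{k,l}$ and $\bigoplus_lm_{l,k}$. Hence
\begin{equation}\label{Eq:LR}
\|L_k\|^2\leqslant C_q,\qquad\|R_k\|^2\leqslant C_q\qquad(k\geqslant0).
\end{equation}
In particular, for every finite tensor $\xi$ the \textbf{creation operator} $a^\ast(\xi)\colon\eta\mapsto\xi\eta$ is bounded. Its adjoint is the \textbf{annihilation operator} $a(\xi)$. Note that $a(\Omega)=1$ and $a(e_1\cdots e_n)=a(e_n)\cdots a(e_1)$.

\subsection{\texorpdfstring{$q$}{q}-Araki-Woods algebras}
Let $(U_t)_{t\in\R}$ be a strongly continuous orthogonal group on a real Hilbert space $\HH_\R$. On the complexification $\HH_\C$, with conjugation $I$, write $U_t=A^{it}$ with $A$ positive and injective. Since $I$ commutes with $U_t$, we have $IAI=A^{-1}$. From now on $\HH$ is the completion of $\HH_\C$ for the inner product $\ip{\xi}{\eta}_U=\ip{\xi}{\frac{2A}{1+A}\eta}$.

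\begin{defn}[\cite{Hia03}]
The \textbf{$q$-Araki-Woods algebra} $\Gamma_q(\HH)\subset\B(\F)$ is the von Neumann algebra generated by the operators $s(f)=a^\ast(f)+a(f)$, $f\in\HH_\R$. We write $\widetilde\Gamma_q(\HH)$ for the unital $\ast$-algebra they generate and $\mathcal A_q(\HH)$ for its norm closure.
\end{defn}

The vector $\Omega$ is cyclic and separating for $\Gamma_q(\HH)$ \cite{Hia03}. Call a word \textbf{real} if its letters lie in $\HH_\R$. For a real word $e$ of length $n$ there is a unique $W(e)\in\Gamma_q(\HH)$ with $W(e)\Omega=e$, called a \textbf{Wick word of length $n$}. The Wick words span $\widetilde\Gamma_q(\HH)$ and are given by the \textbf{Wick formula}
\begin{equation}\label{Eq:Wick}
W(e)=\sum_{S\subset[n]}q^{c(S)}\,a^\ast(e_{S^c})\,a(\rho e_S);
\end{equation}
see \cite[Proposition 2.7]{BKS97} and, for this setting, \cite[Section 3]{Was17}. In particular, a normal map on $\Gamma_q(\HH)$ is determined by its values on Wick words.

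\begin{prop}[{\cite[Theorem 3.4]{Was17}}; \cite{HR11} for $q=0$]\label{Prop:second}
Let $T$ be a contraction on $\HH$ with $T\HH_\R\subset\HH_\R$. There is a normal unital completely positive map $\Gamma_q(T)$ on $\Gamma_q(\HH)$ such that $\Gamma_q(T)W(e)=W(\F_q(T)e)$ for all real words $e$. Moreover, $\Gamma_q(T)(x)\Omega=\F_q(T)x\Omega$ for all $x\in\Gamma_q(\HH)$.
\end{prop}

\begin{proof}
Form $\Gamma_q(\HH\oplus\HH)$ from $U_t\oplus U_t$, let $\iota f=(f,0)$, and let $\mathsf N$ be the von Neumann subalgebra generated by $s(\iota\HH_\R)$. The subspace $\F_q(\iota\HH)$ is invariant under $\mathsf N$ and contains the separating vector $\Omega$. Restriction to it is thus a normal $\ast$-isomorphism of $\mathsf N$ onto $\Gamma_q(\HH)$. Its inverse $\pi$ sends $W(e)$ to $W(\F_q(\iota)e)$, as one sees by evaluating at $\Omega$.

The map $Vf=(T^\ast f,(1-TT^\ast)^{1/2}f)$ is an isometry $\HH\to\HH\oplus\HH$ with $V^\ast\iota=T$. Put $v=\F_q(V)$ and $\Gamma_q(T)=v^\ast\pi(\cdot)v$, a normal unital completely positive map. From $v^\ast a^\ast(\xi)=a^\ast(v^\ast\xi)v^\ast$ and $v^\ast v=1$ we get $v^\ast a^\ast(\xi)a(\eta)v=a^\ast(v^\ast\xi)a(v^\ast\eta)$. Now \eqref{Eq:Wick} gives $\Gamma_q(T)W(e)=W(\F_q(T)e)$. By normality, the range lies in $\Gamma_q(\HH)$ and the last assertion holds.
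\end{proof}

\section{A symbol map on the \texorpdfstring{$q$}{q}-Fock space}\label{symbol}

In this section we show that the pair of tensors defining a monomial $a^\ast(\xi)a(\eta)$ can be recovered from it by a single completely bounded map. Set
\begin{equation}\label{Eq:Psi}
\Psi(x)=\sum_{j\geqslant0}(-1)^jq^{\binom j2}R_j(x\otimes\rho)R_j^{\ast}\qquad(x\in\B(\F)).
\end{equation}

\begin{thm}\label{Th:Symbol}
The map $\Psi$ is normal, $\|\Psi\|_{\cb}\leqslant C_qD_q$, and for all finite tensors $\xi,\eta$,
\[
\Psi\bigl(a^\ast(\xi)a(\eta)\bigr)=\rk{\xi}{\eta}.
\]
\end{thm}

\begin{proof}
By \eqref{Eq:cb} and \eqref{Eq:LR}, the $j$th term of \eqref{Eq:Psi} is normal with cb norm at most $C_q|q|^{\binom j2}$. This proves the first two assertions.

Concatenation is associative, so $R_j(a^\ast(\xi)\otimes1)=a^\ast(\xi)R_j$. Taking adjoints, $(a(\eta)\otimes1)R_j^\ast=R_j^\ast a(\eta)$. Therefore
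\[
\Psi\bigl(a^\ast(\xi)a(\eta)\bigr)=a^\ast(\xi)\,\Psi(1)\,a(\eta),
\]
and it remains to check that $\Psi(1)=\rk{\Omega}{\Omega}$. Clearly $\Psi(1)\Omega=\Omega$. For a word $e$ of length $n\geqslant1$, formula \eqref{Eq:adjoint} gives
\[
\Psi(1)e=\sum_{S\subset[n]}(-1)^{|S|}\,q^{\binom{|S|}2+c(S)}\;e_{S^c}\,\rho(e_S).
\]
The exponent of $q$ counts the pairs $s<t$ with $s\in S$ and $t\in[n]$, so it does not depend on whether $n\in S$. Neither does the word $e_{S^c}\,\rho(e_S)$, since $e_n$ is either the last letter of $e_{S^c}$ or the first letter of $\rho(e_S)$. Thus for each $S\subset[n-1]$ the terms indexed by $S$ and $S\cup\{n\}$ cancel, and $\Psi(1)e=0$.
\end{proof}

\section{Projecting onto Wick words}\label{proj}

We now keep the part of $\Psi(x)$ of total degree $n$ and turn its rank one operators back into monomials.

\begin{thm}\label{Th:Projection}
For $n\geqslant0$, the formula
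\[
P_n(x)=\sum_{k+l=n}L_k\bigl(\Psi(x)\otimes1\bigr)L_l^\ast
\]
defines a normal map on $\Gamma_q(\HH)$ that fixes the Wick words of length $n$ and annihilates those of any other length. It satisfies $\|P_n\|_{\cb}\leqslant C_q^2D_q(n+1)$.
\end{thm}

\begin{proof}
As a map on $\B(\F)$, $P_n$ is normal and obeys the stated bound, by \eqref{Eq:cb}, \eqref{Eq:LR} and Theorem \ref{Th:Symbol}. For finite tensors $\xi,\eta$, the definition of $L_k$ gives
\begin{equation}\label{Eq:back}
L_k\bigl(\rk{\xi}{\eta}\otimes1\bigr)L_l^\ast=a^\ast(E_k\xi)\,a(E_l\eta).
\end{equation}
So if $\xi$ and $\eta$ are words, Theorem \ref{Th:Symbol} shows that $P_n$ fixes $a^\ast(\xi)a(\eta)$ when their lengths add up to $n$, and annihilates it otherwise. By \eqref{Eq:Wick}, a Wick word of length $d$ is a combination of such monomials of total length $d$. Hence $P_n$ acts on Wick words as claimed, and by normality it preserves $\Gamma_q(\HH)$.
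\end{proof}

\begin{rem}
Although we do not need it, the same proof handles other radial multipliers. Suppose that the Hankel matrix $h=(\varphi(k+l))_{k,l\geqslant0}$ is of trace class, and write $\varphi(k+l)=\sum_\nu\alpha_\nu(k)\overline{\beta_\nu(l)}$ with $\sum_\nu\|\alpha_\nu\|_2\|\beta_\nu\|_2=\|h\|_1$. Since $L_kL_l^\ast=0$ for $k\neq l$, the operator $L_\alpha=\sum_k\alpha(k)L_k$ has norm at most $C_q^{1/2}\|\alpha\|_2$. By \eqref{Eq:back}, the normal map $\sum_\nu L_{\alpha_\nu}(\Psi(\cdot)\otimes1)L_{\beta_\nu}^\ast$ multiplies Wick words of length $d$ by $\varphi(d)$, and its cb norm is at most $C_q^2D_q\|h\|_1$.
\end{rem}

\section{Proof of Theorem \ref{Th:CMAP}}\label{proofs}

When $\HH$ is infinite dimensional, we also have to restrict the letters to a finite dimensional space.

\begin{lem}[{\cite[Proposition 3.17]{HR11}}]\label{Lem:finiterank}
There is a net $(T_i)$ of finite rank contractions on $\HH$ such that $T_i\HH_\R\subset\HH_\R$ and $T_i\to1$ strongly.
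\end{lem}

\begin{proof}
Fix a finite set $X\subset\HH_\R$, a number $\lambda>1$ and an integer $N\geqslant1$. Partition $(0,\infty)$ into $\Delta_0=\{1\}$ and the intervals $\Delta_j=(\lambda^{j-1},\lambda^j]$ and $\Delta_{-j}=\Delta_j^{-1}$, $j\geqslant1$. The spectral projections $p_j=1_{\Delta_j}(A)$ on $\HH_\C$ satisfy $Ip_jI=p_{-j}$. Let $p$ be the orthogonal projection of $\HH_\C$ onto the span of $\{p_jf:f\in X,\ |j|\leqslant N\}$. This span is invariant under $I$ and every $p_j$, so $p$ preserves $\HH_\R$ and commutes with every $p_j$. On $\Delta_j$ the function $2t/(1+t)$ lies between some $b_j>0$ and $\lambda b_j$. Hence, for $\xi\in\HH_\C$,
\[
\|p\xi\|_U^2\leqslant\lambda\sum_{j\in\Z}b_j\|pp_j\xi\|^2\leqslant\lambda\sum_{j\in\Z}b_j\|p_j\xi\|^2\leqslant\lambda\|\xi\|_U^2 .
\]
So $T=\lambda^{-1/2}p$ extends to a finite rank contraction on $\HH$ preserving $\HH_\R$. For $f\in X$ we have $Tf=\lambda^{-1/2}\sum_{|j|\leqslant N}p_jf$. This is as close to $f$ as we wish if we take $\lambda$ close to $1$ and then $N$ large. Since $\HH_\R$ spans a dense subspace of $\HH$, the lemma follows.
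\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:CMAP}]
Let $(T_i)$ be as in Lemma \ref{Lem:finiterank} and let $0<r<1$. Then
\[
\Gamma_q(rT_i)=\sum_{n\geqslant0}r^n\,\Gamma_q(T_i)P_n .
\]
Indeed, the series converges in cb norm by Theorem \ref{Th:Projection}, and the two sides are normal maps that agree on Wick words. Choose $N(r)$ such that $C_q^2D_q\sum_{n>N(r)}(n+1)r^n\leqslant1-r$, and put
\[
\Phi_{i,r}=r\sum_{n\leqslant N(r)}r^n\,\Gamma_q(T_i)P_n .
\]
These maps are normal. Since $\|\Gamma_q(rT_i)\|_{\cb}=1$, they satisfy
\begin{equation}\label{Eq:close}
\|\Phi_{i,r}\|_{\cb}\leqslant r(2-r)\leqslant1,\qquad\|\Phi_{i,r}-\Gamma_q(rT_i)\|_{\cb}\leqslant2(1-r).
\end{equation}
The map $\Phi_{i,r}$ sends every Wick word into the span of the $W(e)$, where $e$ has length at most $N(r)$ and letters in $T_i\HH_\R$. This span is finite dimensional, hence $w^\ast$-closed, so it contains the whole range of $\Phi_{i,r}$.

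Now pass to the limit along the product net in $i$ and $r\uparrow1$. The contractions $\F_q(rT_i)$ converge to $1$ on words, hence strongly. For every $x\in\Gamma_q(\HH)$ we therefore have
\[
\Gamma_q(rT_i)(x)\Omega=\F_q(rT_i)x\Omega\longrightarrow x\Omega .
\]
The net $\Gamma_q(rT_i)(x)$ is bounded and $\Omega$ is cyclic for the commutant of $\Gamma_q(\HH)$, so $\Gamma_q(rT_i)(x)\to x$ strongly. By \eqref{Eq:close}, the bounded net $\Phi_{i,r}(x)$ also converges to $x$ strongly, and hence in the $w^\ast$-topology.
\end{proof}

The same maps recover the $C^\ast$-algebraic version of the theorem, also proved in \cite{ABW18}.

\begin{cor}
The $C^\ast$-algebra $\mathcal A_q(\HH)$ has the complete metric approximation property.
\end{cor}

\begin{proof}
The complete contractions $\Phi_{i,r}$ have finite rank and take values in $\widetilde\Gamma_q(\HH)$. By \eqref{Eq:LR} and \eqref{Eq:Wick}, $W(e_1\cdots e_n)$ is norm continuous in its letters. Thus $\Gamma_q(rT_i)W(e)\to W(e)$ in norm for every real word $e$, and \eqref{Eq:close} gives $\Phi_{i,r}W(e)\to W(e)$ in norm. The Wick words span a norm dense subspace of $\mathcal A_q(\HH)$, so $\Phi_{i,r}(x)\to x$ in norm for all $x\in\mathcal A_q(\HH)$.
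\end{proof}

\end{document}
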